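\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\KC}{\mathit{KC}}
\newcommand{\X}{\mathcal{X}_{\mathit{Kh}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\title[The Steenrod square on Khovanov homology]{A short derivation of the second Steenrod square on Khovanov homology}
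\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipshitz and Sarkar found a combinatorial formula for the operation $\Sq^2$ on Khovanov homology, and deduced by computer that the Khovanov spectrum of $T_{3,4}$ is not a wedge of Moore spaces. We give short proofs of both results. The formula computes the second Stiefel--Whitney class of a bundle over a $2$-complex, and its terms come from a single product in a Clifford algebra. For $T_{3,4}$, we evaluate it by hand, using a symmetry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Khovanov homology of a link $L$~\cite{Kho} is the cohomology of a family of spectra $\X^j(L)$, constructed by Lipshitz and Sarkar~\cite{LSa}. With coefficients in $\F_2$, it therefore carries an operation
\[
\Sq^2\colon \Kh^{i,j}(L)\to \Kh^{i+2,j}(L).
\]
The central result of~\cite{LSb} is a formula for this operation, valid for every link diagram and every cocycle. We state it as Theorem~\ref{thm:formula} in Section~\ref{sec:formula} and prove it in Section~\ref{sec:why}. In Section~\ref{sec:computation} we prove its principal application, also from~\cite{LSb}:

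\begin{theorem}[Lipshitz--Sarkar]\label{thm:moore}
The spectrum $\X^{11}(T_{3,4})$ is not stably equivalent to a wedge of Moore spaces.
\end{theorem}

The original proof of the formula constructs a map to an Eilenberg--MacLane space. It uses a table of preferred paths in $SO(3)$, a subdivision of a hexagon to check that the resulting framings extend, and a result on the homotopy groups of suspensions of $\R\mathrm{P}^2$. We need none of these. A cocycle and a boundary matching determine a $2$-complex with a normal bundle, and Thom's formula turns $\Sq^2$ into $w_2$ of that bundle. We record each framed arc by an element of a Clifford algebra. The value of $w_2$ on a $2$-cell is then obtained by multiplying around its boundary, and the same multiplication handles the hexagon. About $\X$ we use only its definition.

The closest later work is that of Jones, Lobb and Sch\"utz~\cite{JLSa} and of Lobb, Orson and Sch\"utz~\cite{LOS}, who extend the formula to general framed flow categories; see also Johnson's description by mapping cones~\cite{Joh}. Cantero Mor\'an~\cite{Can} and Rajapakse~\cite{Raja} give other formulas, which are compared with that of~\cite{LSb} in~\cite{Raja,Rajb}. Theorem~\ref{thm:moore} has been checked by hand in~\cite[Section~6.1]{JLSa} and~\cite{JLSb}. Those arguments rely on a second flow category, built from a pretzel diagram, and on a theorem identifying its spectrum with $\X$. Ours takes place in the ordinary Khovanov complex and does not require knowing any homology group. We do not revisit the tables of homotopy types in~\cite{LSb}.

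The tools are classical. Representing cocycles by submanifolds of cells is the point of view of~\cite{BRS}, and the criterion for a framed circle to bound is Pontrjagin's~\cite{Pon}. In a related spirit, Gallais~\cite{Gal} used spin lifts to organize the signs in grid homology.

\section{The formula}\label{sec:formula}

The definitions in this section are those of~\cite{LSa,LSb}, in lighter notation. All cochains have coefficients in $\F_2$.

\subsection{Two cochains on the cube}

Identify the vertices of $[0,1]^n$ with the subsets of $\{1,\dots,n\}$. Write $v\leq_k u$ if $v\subset u$ and $|u\setminus v|=k$; such a pair $(u,v)$ specifies a $k$-cell. The \emph{sign assignment} $s$ and the \emph{frame assignment} $f$ are the cellular cochains
\begin{align*}
s(v\cup\{a\},v)&=\#\{k\in v\mid k<a\},\\
f(v\cup\{a,b\},v)&=\#\{k\in v\mid k<a\}\cdot\#\{k\in v\mid a<k<b\}\qquad(a<b).
\end{align*}
The following identity is from~\cite{LSb}; we include the verification.

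\begin{lemma}\label{lem:f}
If $v\leq_3u$, then $\delta f(u,v)=\sum_{v\leq_1w\leq_2u}s(w,v)$.
\end{lemma}

\begin{proof}
Let $u\setminus v=\{a<b<c\}$. Let $A$, $B$, $C$ count the elements of $v$ below $a$, between $a$ and $b$, and between $b$ and $c$. The three pairs of opposite faces contribute
\[
AB+AB,\qquad A(B+C)+A(B+1+C),\qquad (A+B)C+(A+1+B)C
\]
to the left side, for a total of $A+C$. The right side is $A+(A+B)+(A+B+C)=A+C$.
\end{proof}

\subsection{The Khovanov complex and the ladybug matching}\label{sub:kh}

Fix an oriented diagram $L\subset S^2$ with $n$ ordered crossings, $n_-$ of them negative. Its all-$0$ resolution consists of circles, together with an arc for each crossing. The resolution at a vertex $u$ is obtained by surgery along the arcs in $u$. A \emph{generator} over $u$ is a labeling of the resulting circles by $+$ and $-$. Its bigrading is
\[
(i,j)=\bigl(|u|-n_-,\ n-3n_-+|u|+\#\{+\}-\#\{-\}\bigr).
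\]
The generators form a basis of the complex $\KC$. The differential $\delta$ is the sum over the edges of the cube of the merge and split maps
\begin{gather*}
({+}{+})\mapsto({+}),\qquad ({+}{-}),\,({-}{+})\mapsto({-}),\qquad ({-}{-})\mapsto0,\\
({+})\mapsto({+}{-})+({-}{+}),\qquad ({-})\mapsto({-}{-}).
\end{gather*}
We identify a cochain with the set of generators occurring in it, and write $y\to z$ if $z\in\delta y$. A cochain on the cube is evaluated on a pair of generators by passing to the underlying vertices.

Given $x$ and $y$, there are $0$, $2$ or $4$ generators $z$ with $y\to z\to x$. The \emph{ladybug matching}~\cite[Section~5]{LSa} divides them into pairs, and the members of a pair lie over the two different intermediate vertices. Only the case of four needs a rule. It occurs when the two surgery arcs have linked endpoints on one circle, which is labeled $+$ in $y$ and becomes a circle labeled $-$ in $x$. The endpoints cut this circle into four segments, two of which are reached by following an arc and turning right. In either intermediate resolution, these two segments lie on different circles. This identifies the circles of the two resolutions, and hence their labelings. Turning left gives the opposite identification, so an orientation-reversing homeomorphism of $S^2$ exchanges the two possibilities.

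\subsection{The operation \texorpdfstring{$\Sq^2$}{Sq2}}

Let $c\in\KC^{i,j}$ be a cocycle. For each generator $z$, the set $\{y\in c\mid y\to z\}$ has even size. A \emph{boundary matching} $\mm$ divides each of these sets into pairs, and orders those pairs $\{y,y'\}$ for which $s(z,y)=s(z,y')$. (In~\cite{LSb} the order is recorded by labeling the two members $0$ and $1$.)

For a generator $x$ of bigrading $(i+2,j)$, let $\G_c(x)$ be the graph whose vertices are the pairs $(z,y)$ with $y\in c$ and $y\to z\to x$, with two kinds of edges.
\begin{itemize}
\item A \emph{ladybug edge} joins $(z,y)$ to $(z',y)$ if the ladybug matching pairs $z$ with $z'$.
\item A \emph{boundary edge} joins $(z,y)$ to $(z,y')$ if $\mm$ pairs $y$ with $y'$ at $z$. If the pair is ordered, the edge is oriented from the first member to the second.
\end{itemize}
Each component $K$ is a cycle in which the two kinds alternate. Let $f(K)$ be the sum of $f(x,y)$ over its ladybug edges. Choose a direction around $K$, and let $g(K)$ be the number of oriented edges which point backwards. We will see that $K$ has an even number of oriented edges, so the parity of $g(K)$ does not depend on the direction. Set
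\begin{equation}\label{eq:sq}
\sq^2_\mm(c)=\sum_x\Bigl(\,\sum_{K\subset\G_c(x)}\bigl(1+f(K)+g(K)\bigr)\Bigr)\,x .
\end{equation}

\begin{theorem}[Lipshitz--Sarkar]\label{thm:formula}
Let $c\in\KC^{i,j}$ be a cocycle and $\mm$ a boundary matching for it. Then $\sq^2_\mm(c)$ is a cocycle representing $\Sq^2[c]$.
\end{theorem}

\section{Why the formula holds}\label{sec:why}

Subsections~\ref{sub:thom} and~\ref{sub:curves} contain general facts about Thom spaces and framed curves. In Subsection~\ref{sub:cube} we show that the framings which define $\X$ are described by $f$, up to a coboundary. In Subsection~\ref{sub:proof} we construct the $2$-complex dual to $c$ and prove Theorem~\ref{thm:formula}.

Framings are orthonormal framings of normal bundles. Neat submanifolds, and their framings, are taken to be products near the boundary.

\subsection{\texorpdfstring{$\Sq^2$}{Sq2} for a Thom space}\label{sub:thom}

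Let $\nu$ be a real vector bundle of rank $m\geq3$ over a finite $2$-complex $W$. Apart from the basepoint, the Thom space $\Th(\nu)$ has one $(m+k)$-cell for each $k$-cell of $W$. This bijection induces the Thom isomorphism $a\mapsto a\smile U$. We use two textbook facts~\cite[\S8 and \S12]{MS}.
\begin{enumerate}[label=(T-\arabic*)]
\item\label{T1} $\Sq^2U=w_2(\nu)\smile U$.
\item\label{T2} Choose $m-1$ independent sections of $\nu$ over the $1$-skeleton. Then $w_2(\nu)$ is represented by the cochain which equals $1$ exactly on those $2$-cells over which they do not extend as independent sections.
\end{enumerate}

\subsection{Framed curves}\label{sub:curves}

Let $V$ be a Euclidean space of dimension at least $3$. Consider its Clifford algebra, in which unit vectors have square $+1$ and orthogonal vectors anticommute. The unit vectors generate a group $\Pin(V)$. Sending a unit vector $e$ to the reflection in $e^\perp$ defines a double cover $\Pin(V)\to O(V)$ with kernel $\{\pm1\}$. A loop in $O(V)$ is contractible if and only if it lifts to a loop~\cite[Chapter~I, \S2]{LM}. A vector orthogonal to $V$ commutes with the elements of $\Pin(V)$ which preserve orientation, and anticommutes with the others.

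An oriented framed curve $\alpha$ has a moving frame $(T,v_1,\dots,v_m)$, where $T$ is the unit tangent. The rotations carrying the initial frame to the moving frame form a path starting at the identity. Lift it to a path in $\Pin$ starting at $1$, and call the endpoint $h(\alpha)$ the \emph{holonomy}. Negating one of the vector fields does not change these rotations, so it does not change the holonomy. Holonomy is multiplicative under concatenation, with later arcs on the left, and is inverted by reversing the curve. For a closed framed curve it is $\pm1$.

\begin{lemma}[Pontrjagin]\label{lem:disk}
Let $D\subset\R_+\times\R^{m+1}$ be a neat disk, with $m\geq3$. A framing of $\partial D$ extends over $D$ if and only if its holonomy is $-1$.
\end{lemma}

\begin{proof}
Choose a framing $v^0$ of $D$, oriented like the given framing $v$, and a trivialization of $TD$. Along $\partial D$, the two together give a contractible loop in $O(m+2)$. The pair consisting of $T$ and the constant inward normal makes one full turn relative to the trivialization of $TD$. Hence $v^0$ has holonomy $-1$. Now $v$ differs from $v^0$ by a loop in $SO(m)$. It extends if and only if this loop is contractible, which happens if and only if $v$ and $v^0$ have the same holonomy.
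\end{proof}

A \emph{marked point} $p\in\R^m$ is a framed point together with a lift $\tilde p\in\Pin(\R^m)$ of its frame. We mark a product $p\times q\in\R^m\times\R^{m'}$ by $\tilde q\,\tilde p$.

\begin{definition}
Let $\alpha\subset\R\times\R^m$ be a framed arc from $p$ to $q$, where $p,q\in\{0\}\times\R^m$ are marked points. The \emph{twist} of $\alpha$ is $\tau(\alpha)=\tilde q^{-1}h(\alpha)\,\tilde p$.
\end{definition}

Reversing an arc inverts its twist. If marked points cut a closed framed curve $K$ into consecutive arcs $\alpha_1,\dots,\alpha_k$, then the markings cancel, since $h(K)$ is central:
\begin{equation}\label{eq:product}
h(K)=\tau(\alpha_k)\cdots\tau(\alpha_1).
\end{equation}

\begin{lemma}\label{lem:twist}
Let $\alpha\subset\R_+\times\R^m$ be a neat framed arc from $p$ to $q$, whose framing starts at the frame of $p$. Let $(\xi,e_1,\dots,e_m)$ be the standard basis of $\R\times\R^m$.
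\begin{enumerate}[label=(\alph*)]
\item If the framing ends at the frame of $q$, then $\tau(\alpha)=\pm\xi$. If it ends at that frame with its first vector negated, then $\tau(\alpha)=\pm e_1\xi$. Adding a full turn to the framing changes the sign.
\item For a marked point $r\in\R^{m'}$, we have $\tau(\alpha\times r)=\tau(\alpha)$ and $\tau(r\times\alpha)=\tilde r^{-1}\tau(\alpha)\,\tilde r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tangent starts at $\xi$ and ends at $-\xi$. So $\tau(\alpha)$ covers the map which negates $\xi$, or which negates $\xi$ and $e_1$, and fixes the other basis vectors. A full turn is a noncontractible loop. This proves~(a). For~(b), both products have holonomy $h(\alpha)$, which commutes with $\tilde r$. Their twists are $(\tilde r\tilde q)^{-1}h(\alpha)\,\tilde r\tilde p$ and $(\tilde q\tilde r)^{-1}h(\alpha)\,\tilde p\tilde r$.
\end{proof}

Our closed curves will lie in the boundary of $\R_+^2\times\R^m$. We always \emph{unfold} the quadrant into a half-plane by doubling angles. Its boundary becomes a line $\R t$, and its two basis vectors become
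\begin{equation}\label{eq:unfold}
\xi_1=-t,\qquad \xi_2=t.
\end{equation}

\subsection{Framings on the cube}\label{sub:cube}

The construction of $\X$ starts with a framed cube flow category~\cite[Section~4]{LSa}. Fix a large integer $d$. For $v\leq_ku$, this provides a neat framed submanifold
\[
\M(u,v)\subset\R_+^{k-1}\times(\R^d)^k,
\]
which is a point, an interval or a hexagon for $k=1,2,3$. The part where the $l$-th coordinate of $\R_+^{k-1}$ vanishes is the union of the products $\M(w,v)\times\M(u,w)$ over $v\leq_lw\leq_{k-l}u$, with the product framings. For $k=1$, the frame has determinant $(-1)^{s(u,v)}$.

Mark the points $\M(u,v)$ arbitrarily. By Lemma~\ref{lem:twist}(a), there is a $2$-cochain $\phi$ on the cube such that
\[
\tau(\M(u,v))=(-1)^{\phi(u,v)}\xi\qquad(v\leq_2u).
\]
The direction of the interval is irrelevant, since $\xi^{-1}=\xi$.

\begin{lemma}\label{lem:hexagon}
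There is a $1$-cochain $\psi$ on the cube with $\phi=f+\delta\psi$.
\end{lemma}

\begin{proof}
Let $v\leq_3u$. The sides of the hexagon $\M(u,v)$ are the six products $\M(w,v)\times\M(u,w)$. By Lemma~\ref{lem:twist}(b) and~\eqref{eq:unfold}, their twists are
\[
-(-1)^{\phi(w,v)}\,t\quad\text{if }v\leq_2w,\qquad\qquad
(-1)^{\phi(u,w)+s(w,v)}\,t\quad\text{if }v\leq_1w.
\]
There are three sides of each kind. By Lemma~\ref{lem:disk} and~\eqref{eq:product}, the product of the six twists is $-1$. Therefore $\delta\phi(u,v)=\sum_{v\leq_1w\leq_2u}s(w,v)$. By Lemma~\ref{lem:f}, $\phi+f$ is a cocycle, and the cube is contractible.
\end{proof}

\subsection{\texorpdfstring{$\Sq^2$}{Sq2} for the Khovanov spectrum}\label{sub:proof}

Fix $c$ and $\mm$. The letters $y$, $z$, $x$ will denote generators of quantum grading $j$ and of homological gradings $i$, $i+1$, $i+2$. Here is the part of the definition of $\X^j(L)$ which concerns them~\cite[Definition~3.23 and Section~5]{LSa}.

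There is a framed point $\M(z,y)\in\R^d$ whenever $y\to z$, and a framed point $\M(x,z)\in\R^d$ whenever $z\to x$. There is a neat framed $1$-manifold $\M(x,y)\subset\R_+\times\R^{2d}$, with one interval for each ladybug pair $\{z,z'\}$. This interval joins $\M(z,y)\times\M(x,z)$ to $\M(z',y)\times\M(x,z')$. The points and intervals are copies of those of the cube, made disjoint by a deformation respecting the products. Carry the markings along the deformation. By continuity, each interval of $\M(x,y)$ has twist $(-1)^{\phi(x,y)}\xi$.

The spectrum $\X^j(L)$ is a desuspension of a CW complex $Y$ with one cell for each generator, whose reduced cellular cochain complex is $\KC^{*,j}$, shifted in degree. Put $m=2d$. The subquotient of $Y$ formed by the cells $y,z,x$ is an iterated suspension of the following complex $X$. The cells of $X$ are the one-point compactifications of
\[
E_y=\R^d\times\R^d,\qquad E_z=\R_+\times\R^d\times\R^d,\qquad E_x=\R_+^2\times\R^d\times\R^d.
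\]
The framings identify tubular neighborhoods with products, and so give the attaching maps.
\begin{itemize}
\item In $\partial E_z$, a neighborhood of $\M(z,y)\times\R^d$ is identified with $E_y$.
\item In the face of $E_x$ containing $\xi_1$, a neighborhood of $\R_+\times\R^d\times\M(x,z)$ is identified with $E_z$.
\item In the face of $E_x$ containing $\xi_2$, a neighborhood $\M(x,y)\times E_y$ of $\M(x,y)$ is projected to $E_y$.
\end{itemize}
The rest of each boundary goes to the basepoint.

\begin{proposition}\label{prop:phi}
Each component $K$ of $\G_c(x)$ has an even number of oriented edges. Formula~\eqref{eq:sq}, with $\phi$ in place of $f$, represents $\Sq^2[c]\in H^{m+2}(X)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the dual complex.} We build a $2$-complex $W\subset X$, with a rank $m$ bundle $\nu$. The vertices are the origins of the cells $E_y$ with $y\in c$, and the fiber over such a vertex is $E_y$.

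For each pair $\{y,y'\}$ matched at $z$, join $\M(z,y)$ to $\M(z,y')$ by a neat arc $\beta\subset\R_+\times\R^d$. Choose these arcs disjoint. Since the tangent to $\beta$ turns from $\xi$ to $-\xi$, frames at its two ends extend over it exactly when they have opposite orientations. Using Lemma~\ref{lem:twist}(a), frame $\beta$ as follows.
\begin{itemize}
\item If the pair is unordered, extend the two given frames so that $\tau(\beta)=-\xi$.
\item If the pair is ordered, orient $\beta$ accordingly, negate the first vector of the frame at its terminal point, and extend so that $\tau(\beta)=-e_1\xi$.
\end{itemize}
The edges of $W$ are the arcs $\beta\times\{0\}\subset E_z$. Over them, $\nu$ is the normal bundle, glued to the fibers $E_y$ by the attaching maps. At both ends of every edge, the last $m-1$ vectors of the product framing are glued to $e_2,\dots,e_m$. So they define independent sections $v_2,\dots,v_m$ of $\nu$ over the $1$-skeleton.

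The preimage of this $1$-skeleton in $\partial E_x$ is the union of the arcs $\beta\times\M(x,z)$ and the manifolds $\M(x,y)$ with $y\in c$. This is a copy of $\G_c(x)$. By general position, its components $K$ bound disjoint neat disks $D_K$ in the unfolded cell $E_x$. These are the $2$-cells of $W$, and their normal bundles extend $\nu$.

\smallskip\noindent
\textbf{Step 2: the collapse map.} Build a tubular neighborhood of $W$ cell by cell. Over a vertex, take all of $E_y$. In each higher cell, the part already built pulls back to a tubular neighborhood of the boundaries of the arcs or disks. Extend it to a tubular neighborhood of the arcs or disks themselves~\cite[Chapter~4, \S6]{Hir}, keeping it a product with the second $\R^d$ in the cells $E_z$. Collapsing the complement gives a cellular map $\pi\colon X\to\Th(\nu)$. On cellular chains, $\pi$ sends $E_y$ to the cell of its vertex if $y\in c$ and to zero otherwise, and sends $E_x$ to the sum of the cells of its disks $D_K$.

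Thus $\pi^*U=[c]$. By~\ref{T1} and~\ref{T2}, $\Sq^2[c]$ is represented by the cochain whose value on $x$ is the number of disks $D_K\subset E_x$ over which $v_2,\dots,v_m$ do not extend.

\smallskip\noindent
\textbf{Step 3: the obstruction.} The normal bundle of $D_K$ is orientable. So along $K$ we can complete the sections to a framing $(v_1,\dots,v_m)$, and the sections extend over $D_K$ if and only if this framing does. On each edge of $K$, it agrees with the framing of that edge up to the sign of $v_1$, so it has the same twist. By Lemma~\ref{lem:twist}(b) and~\eqref{eq:unfold}, the twists are
\[
\begin{array}{ll}
(-1)^{\phi(x,y)}\,t&\text{for a ladybug edge,}\\[2pt]
t&\text{for an unoriented boundary edge,}\\[2pt]
e_1t&\text{for an oriented edge pointing forwards,}\\[2pt]
(e_1t)^{-1}=-e_1t&\text{for an oriented edge pointing backwards.}
\end{array}
\]
In~\eqref{eq:product}, group each boundary edge with the ladybug edge preceding it. The two factors $t$ cancel. If $K$ has $N$ oriented edges, we are left with
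\[
h(K)=(-1)^{\phi(K)+g(K)}\,e_1^{\,N}.
\]
Since $h(K)=\pm1$, the number $N$ is even. By Lemma~\ref{lem:disk}, the obstruction on $D_K$ is $1+\phi(K)+g(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Write $\phi=f+\delta\psi$ as in Lemma~\ref{lem:hexagon}. The ends $(z,y)$ and $(z',y)$ of a ladybug edge lie over the two paths around a square of the cube, so
\[
\delta\psi(x,y)=\psi(x,z)+\psi(z,y)+\psi(x,z')+\psi(z',y).
\]
Hence replacing $\phi$ by $f$ changes the coefficient of $x$ by the sum of $\psi(x,z)+\psi(z,y)$ over all vertices $(z,y)$ of $\G_c(x)$. Each $z$ occurs an even number of times, so the terms $\psi(x,z)$ cancel. What remains is the coefficient of $x$ in
\[
\delta\Bigl(\,\sum_{y\in c,\ y\to z}\psi(z,y)\,z\Bigr).
\]
By Proposition~\ref{prop:phi}, then, $\sq^2_\mm(c)$ represents $\Sq^2[c]$ in $H^{m+2}(X)=\KC^{i+2,j}/\delta\KC^{i+1,j}$.

Let $Y'\subset Y$ be the skeleton whose top cells are the $x$. The quotient map from $Y'$ to the suspension of $X$ identifies their top cohomology groups. Apply naturality and stability of $\Sq^2$ to this map and to the inclusion $Y'\subset Y$. It follows that any cocycle representing $\Sq^2[c]\in\Kh^{i+2,j}(L)$ differs from $\sq^2_\mm(c)$ by an element of $\delta\KC^{i+1,j}$. This proves both assertions.
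\end{proof}

\section{A computation}\label{sec:computation}

Only the first six crossings of $T_{3,4}$ will play a role, so we prove a little more.

\begin{proposition}\label{prop:braid}
Let $L$ be the closure of a positive $3$-braid word of length $n$ which begins with $(\sigma_1\sigma_2)^3$. Then $\Sq^2\colon\Kh^{2,n+3}(L)\to\Kh^{4,n+3}(L)$ is nonzero.
\end{proposition}

We will exhibit a cocycle $c$, and a linear functional which vanishes on coboundaries but not on $\sq^2_\mm(c)$.

\subsection{The generators}

Draw the all-$0$ resolution as three parallels on the sphere, the middle one being the equator. The arcs $1,\dots,n$ lie on meridians, in this cyclic order. They are northern for $\sigma_1$ and southern for $\sigma_2$. Call a set of arcs \emph{pure} if it lies in one hemisphere, and \emph{mixed} otherwise. Surgery on a nonempty pure set leaves one \emph{free} parallel, and produces one circle for each \emph{gap} of longitudes between cyclically consecutive arcs. In quantum grading $n+3$ we have $\#\{+\}-\#\{-\}=3-|u|$. The relevant generators are therefore as follows.
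\begin{center}\small
\begin{tabular}{lll}
\toprule
vertex&circles&generators\\
\midrule
$\{k\}$&two&$w_k=({+}{+})$\\
mixed pair $\{k,l\}$&one&$d_{kl}=({+})$\\
pure pair&two gaps, one free&exactly one $-$\\
mixed triple&one small, one big&$S$ (small is $-$), $B$ (big is $-$)\\
pure triple&three gaps, one free&exactly two $-$\\
$2+2$ arcs, alternating&one&$({-})$\\
$2+2$ arcs, not alternating&two small, one big&exactly one $+$\\
\bottomrule
\end{tabular}
\end{center}
Here $2+2$ means two arcs in each hemisphere. A \emph{small} circle comes from a gap of a pure pair which contains none of the other arcs of the vertex. The component of $\delta$ landing over a mixed triple is given by
\begin{equation}\label{eq:rule}
d_{kl}\mapsto S+B,\qquad
(\text{generator over the pure pair})\mapsto
\begin{cases}S&\text{if the small circle is $-$,}\\ B&\text{otherwise.}\end{cases}
\end{equation}

\subsection{A cocycle and a functional}

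For a pure pair $k<l$, let $o_{kl}$ have its $-$ on the outer gap, the one which runs from $l$ past $n$ to $k$. Let $p_{kl}$ have its $-$ on the free circle. Put
\[
c_0=\sum_{k<l\text{ pure}}(o_{kl}+p_{kl})+\sum_{\substack{k<l\\ k\text{ northern},\ l\text{ southern}}}d_{kl}.
\]

\begin{lemma}
The cochain $c_0$ is a cocycle.
\end{lemma}

\begin{proof}
Consider a mixed triple, made of a pure pair $k<l$ and an arc $r$. By~\eqref{eq:rule}, each of the two sums contributes $S+B$ if $k<r<l$, and $0$ otherwise.

Over a pure triple $k<l<r$, call the gaps $I=(k,l)$, $J=(l,r)$ and $O$, and call the free circle $P$. Name a generator by its two negative circles. Then $o_{kl},o_{lr},o_{kr}$ contribute $JO$, $IO$, $IO+JO$, while $p_{kl},p_{lr},p_{kr}$ contribute $PJ+PO$, $PI+PO$, $PI+PJ$. The total is zero.
\end{proof}

Let $c=c_0+\delta(w_2+w_3+w_6)$. From now on we only look at vertices contained in $\{1,\dots,6\}$, and read indices modulo $6$. Adding $\delta w_k$ moves the $-$ to the other gap in each pure pair containing $k$, and changes the coefficient of each $d_{kl}$. So, over these vertices,
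\begin{equation}\label{eq:c}
c=d_{14}+d_{25}+d_{36}+\sum_{k=1}^6(y_k+y_k').
\end{equation}
Here $y_k$ and $y_k'$ lie over $\{k-1,k+1\}$. The $-$ is on the gap containing $k$ in $y_k$, and on the free circle in $y_k'$.

Of the nine vertices of type $2+2$, six are alternating, namely $\{k-1,k,k+1,k+2\}$. Let $x_k$ be the generator over this vertex. The other three are $\{k\pm1,k\pm2\}$; over each, take the two generators whose $+$ is on a small circle. Let $Z$ be the resulting set of twelve generators, and let $\zeta\colon\KC^{4,n+3}\to\F_2$ be the sum of their coefficients.

\begin{lemma}\label{lem:zeta}
The functional $\zeta$ vanishes on coboundaries.
\end{lemma}

\begin{proof}
Only generators over mixed triples in $\{1,\dots,6\}$ can map to elements of $Z$. Such a triple lies in exactly two of the nine vertices. Over either one, each of $S$ and $B$ maps to exactly one element of $Z$. This is clear if the vertex is alternating. Otherwise the big circle splits off a new small circle. Then $B$ maps to the generator with $+$ on the old small circle, and $S$ maps to the sum of the other two generators.
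\end{proof}

\subsection{The count}

\begin{proof}[Proof of Proposition~\ref{prop:braid}]
By~\eqref{eq:rule} and~\eqref{eq:c}, the pairs of a boundary matching are forced over the mixed triples.
\begin{itemize}
\item Over $\{k-1,k,k+1\}$, the only pair is $\{y_k,y_k'\}$, at $B$. Its members have the same sign, and we order it from $y_k$ to $y_k'$.
\item Over $\{k-1,k+1,k+2\epsilon\}$, with $\epsilon=\pm1$, put $d=d_{k-\epsilon,k+2\epsilon}$. The pairs are $\{y_k,d\}$ at $S$ and $\{y_k',d\}$ at $B$.
\end{itemize}
In the second case, the two signs are the numbers of elements of the triple below $k+\epsilon$ and below $k+2\epsilon$, in the usual order on $\{1,\dots,6\}$. These numbers differ by $1$ unless the two arcs are $1$ and $6$, when they differ by $2$. So the pairs must be ordered only over the two \emph{exceptional} triples $\{1,3,6\}$ and $\{1,4,6\}$. There we order both pairs towards $d$. Complete these choices to a boundary matching $\mm$.

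We describe a cycle in $\G_c(x)$ by listing the elements of $c$ which belong to its successive ladybug edges. For the two elements of $Z$ over $\{k\pm1,k\pm2\}$, the graphs are the cycles
\[
(y_k',\,d,\,y_{k+3},\,d')\qquad\text{and}\qquad(y_k,\,d,\,y_{k+3}',\,d'),
\]
where $d=d_{k-1,k+2}$ and $d'=d_{k+1,k-2}$. They lie over the same cells of the cube and have the same orientations. So their contributions to $\zeta(\sq^2_\mm(c))$ cancel.

For $x_k$, put $d=d_{k-1,k+2}$. The graph consists of the two paths
\[
d\overset{S}{\text{ --- }}y_k\longrightarrow y_k'\overset{B}{\text{ --- }}d
\qquad\text{and}\qquad
d\overset{S}{\text{ --- }}y_{k+1}\longrightarrow y_{k+1}'\overset{B}{\text{ --- }}d,
\]
joined to each other by the two ladybug edges belonging to $d$. It is thus a single cycle $K_k$. The values of $f$ on its six ladybug edges cancel in pairs. Let $\lambda_k=1$ if the ladybug matching for $(x_k,d)$ pairs $S$ with $S$ and $B$ with $B$, and let $\lambda_k=0$ otherwise. Direct $K_k$ along the first displayed arrow. The second arrow points backwards exactly when $\lambda_k=1$. Each exceptional triple contained in the vertex of $x_k$ gives two further oriented edges, of which exactly one points backwards. Each exceptional triple lies in exactly one alternating vertex. Therefore
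\[
\zeta(\sq^2_\mm(c))=\sum_{k=1}^6\bigl(1+g(K_k)\bigr)=6+2+\sum_{k=1}^6\lambda_k .
\]

Finally, forget the other arcs and space the first six evenly. Rotation through $60^\circ$, followed by reflection in the equator, takes arc $k$ to arc $k+1$ and small circles to small circles. It reverses the orientation of $S^2$, so $\lambda_{k+1}=1-\lambda_k$ by Subsection~\ref{sub:kh}. Exactly three of the $\lambda_k$ equal $1$, and hence $\zeta(\sq^2_\mm(c))=1$. By Lemma~\ref{lem:zeta} and Theorem~\ref{thm:formula}, $\Sq^2[c]\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moore}]
The reduced mod $2$ cohomology of a Moore space lies in two adjacent degrees, so $\Sq^2$ vanishes on any wedge of Moore spaces. The knot $T_{3,4}$ is the closure of $(\sigma_1\sigma_2)^4$. By Proposition~\ref{prop:braid} with $n=8$, $\Sq^2$ does not vanish on $\X^{11}(T_{3,4})$.
\end{proof}

\begin{thebibliography}{JLS15b}

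\bibitem[BRS76]{BRS} S.~Buoncristiano, C.~P. Rourke and B.~J. Sanderson, \emph{A geometric approach to homology theory}, London Math. Soc. Lecture Note Series 18, Cambridge University Press, 1976.

\bibitem[Can19]{Can} F.~Cantero Mor\'an, \emph{Higher Steenrod squares for Khovanov homology}, arXiv:1902.02839.

\bibitem[Gal08]{Gal} \'E.~Gallais, \emph{Sign refinement for combinatorial link Floer homology}, Algebr. Geom. Topol. \textbf{8} (2008), 1581--1592.

\bibitem[Hir76]{Hir} M.~W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem[JLS15a]{JLSa} D.~Jones, A.~Lobb and D.~Sch\"utz, \emph{An $\mathfrak{sl}_n$ stable homotopy type for matched diagrams}, arXiv:1506.07725.

\bibitem[JLS15b]{JLSb} D.~Jones, A.~Lobb and D.~Sch\"utz, \emph{Morse moves in flow categories}, arXiv:1507.03502.

\bibitem[Joh26]{Joh} C.~Johnson, \emph{Products and duality for framed $1$-flow categories}, arXiv:2611.31337.

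\bibitem[Kho00]{Kho} M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[LM89]{LM} H.~B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem[LOS17]{LOS} A.~Lobb, P.~Orson and D.~Sch\"utz, \emph{Khovanov homotopy calculations using flow category calculus}, arXiv:1710.01857.

\bibitem[LS14a]{LSa} R.~Lipshitz and S.~Sarkar, \emph{A Khovanov stable homotopy type}, J. Amer. Math. Soc. \textbf{27} (2014), 983--1042; arXiv:1112.3932.

\bibitem[LS14b]{LSb} R.~Lipshitz and S.~Sarkar, \emph{A Steenrod square on Khovanov homology}, J. Topol. \textbf{7} (2014), 817--848; arXiv:1204.5776.

\bibitem[MS74]{MS} J.~W. Milnor and J.~D. Stasheff, \emph{Characteristic classes}, Annals of Mathematics Studies 76, Princeton University Press, 1974.

\bibitem[Pon59]{Pon} L.~S. Pontrjagin, \emph{Smooth manifolds and their applications in homotopy theory}, Amer. Math. Soc. Transl. Ser.~2, \textbf{11} (1959), 1--114.

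\bibitem[Raj25]{Raja} A.~Rajapakse, \emph{On Steenrod squares for even and odd Khovanov homology}, arXiv:2509.03396.

\bibitem[Raj26]{Rajb} A.~Rajapakse, \emph{A Steenrod square on Khovanov homology and a cup-$i$ product}, arXiv:2603.16221.

\end{thebibliography}

\end{document}
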